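\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{{\cal D}}
\newcommand{\nn}{{\cal N}}
\newcommand{\ii}{{\cal I}}
\newcommand{\rr}{{\cal R}}
\newcommand{\cc}{{\cal C}}
\newcommand{\kk}{{\cal K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Aging outlasts - by far - the $\alpha$-relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear response of spherical $p$-spin models, pure or mixed, to a change of temperature above the ideal glass transition $T_{MCT}$. The violation of the fluctuation dissipation theorem obeys a closed equation, which describes heat conduction in a network whose nodes are time scales. From this equation and the equilibrium scaling laws of mode-coupling theory, with exponents $a$ and $b$, we obtain the equilibration time. It is of order $\tau_\alpha$ if $b<1/3$. If $b>1/3$, as in all pure models, it diverges faster than $\tau_\alpha$, as $(T-T_{MCT})^{-1/2a-3/2}$. The energy then relaxes as a single exponential and the slow degrees of freedom share one effective temperature. In this regime we derive the mapping of aging onto equilibrium proposed by Lef\`evre, together with its time dependence: it is the linearized Tool-Narayanaswamy model, with explicit amplitudes.
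\end{abstract}

\maketitle

\section*{Introduction}

A supercooled liquid whose temperature has been changed ages for a while, and then settles into its new equilibrium. Since Tool and Narayanaswamy~\cite{tool,nara,moyn}, this process has been described by a fictive temperature which relaxes on the structural relaxation time $\tau_\alpha$. Mean field models~\cite{chs,cuku} are the natural place to test this description. However, their asymptotic aging solution is invariant under reparametrizations of time, and says nothing about how long anything takes.

Lef\`evre~\cite{lefevre} proposed that near $T_{MCT}$ an aging system behaves like the equilibrium one which has the same energy distance $\epsilon$ to the threshold states. His argument rests on a scaling ansatz for the aging solution~\cite{kim,andreanov}. It leaves the evolution of $\epsilon$ undetermined, and expresses the time at which aging stops through an unknown exponent. Elizondo-Aguilera, Rizzo and Voigtmann~\cite{erv} later closed a related description of liquids by assuming that the distance to the transition relaxes at the rate $1/\tau_\alpha$. Recent work on mixed models has mostly concerned the state reached after a quench to zero temperature~\cite{folena,lsd,lclr}.

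In this Letter we answer three questions for small temperature changes above $T_{MCT}$, without any ansatz on the out of equilibrium dynamics. How long does equilibration take? Does one variable suffice to describe it? Does the mapping onto equilibrium follow from the equations of motion?

We begin with the model and the equilibrium results that we need, and give the exact linear response. We then read this solution as a conduction problem, from which we deduce the equilibration time and the mapping. All derivations are in the Appendices.

\section{The mean field picture of equilibration}

We consider $N$ spins with $\sum_iS_i^2=N$ and a centered Gaussian Hamiltonian of covariance $Nf(S\cdot S'/N)$. The polynomial $f$ has non-negative coefficients and only terms of degree at least $3$; the pure model is $f(c)=c^p/2$. We write $\xi=\beta^2f$. The inverse temperature is $\beta B(t)$, with $B=1+h$, and the dynamics is
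\begin{equation}
\dot S_i=-m(t)S_i-\beta B(t)\,\partial_iH+\eta_i,\qquad \langle\eta_i(t)\eta_j(s)\rangle=2\delta_{ij}\delta(t-s).
\end{equation}
For $N\to\infty$, the correlation $C$ and the response $R$, seen as operators on functions of time, obey~\cite{chs,cuku,bdg}
\begin{equation}
\label{eq:dmft}
\begin{gathered}
R^{-1}=\partial+m-\Sigma,\qquad C=R(2+D)R^T,\qquad C(t,t)=1,\\
D(t,s)=B(t)B(s)\xi'(C),\qquad \Sigma(t,s)=B(t)B(s)\xi''(C)R,
\end{gathered}
\end{equation}
where $\partial=d/dt$. The energy $e=\beta\langle H\rangle/N$ is $e(t)=-\int^tds\,B(s)\xi'(C(t,s))R(t,s)$.

We work to first order in $h$ around equilibrium. As usual, we take the limits $h\to0$ and $N\to\infty$ to commute. After a step of height $h$ at time $0$, one has $e(t)-e(\infty)=hK(t)$, where $K(t)=\beta^2\langle\delta H(t)\delta H(0)\rangle/N$ is the equilibrium energy autocorrelation~\cite{nielsen}. By detailed balance $K$ is a positive superposition of decaying exponentials, and $K(0)=\xi(1)$. Denoting Laplace transforms by a hat, we define the equilibration time as
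\begin{equation}
t_{eq}=\hat K(0)/K(0).
\end{equation}

\subsection{The old results}

At equilibrium, functions of $\tau=t-s$ alone appear: $C$, $R=-C'$, $D=\xi'(C)$, $M=\xi''(C)$ and $\Sigma=MR$. One has $m=1+\xi'(1)$ and
\begin{equation}
\label{eq:mct}
1/\hat R(y)=m+y-\hat\Sigma(y)=1+y+y\hat D(y),
\end{equation}
which is a schematic equation of mode-coupling theory (MCT). We assume the generic transition: at $T_{MCT}$, the function $(1-c)\xi'(c)/c$ reaches its maximum, equal to $1$, at a single non-degenerate point $q$. There,
\begin{equation}
\label{eq:q}
\xi'(q)=\frac{q}{1-q},\qquad \xi''(q)=\frac1{(1-q)^2},\qquad
\lambda\equiv\frac{(1-q)^3\xi'''(q)}{2}=\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}.
\end{equation}
Pure models have $b=1$ and $a\approx0.395$, and mixed ones have $b<1$.

Let $\sigma=T/T_{MCT}-1>0$, $\tau_\alpha=\int_0^\infty C\,d\tau$ and $\gamma=1/2a+1/2b$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $\sigma$. We take three equilibrium results from the MCT literature, and do not rederive them.

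(E1) One has $C(\tau)=\int\rho(d\nu)e^{-\nu\tau}$, where $\rho$ is a probability measure whose support starts at some $\nu_0>0$~\cite{gs,fv}.

(E2) The two scaling laws hold as $\sigma\to0$~\cite{goetze}. We use them in the following form: $\tau_\alpha\asymp\sigma^{-\gamma}$; $C(\tau)\to q$ for $1\ll\tau\ll\tau_\alpha$; $C(s\tau_\alpha)$ has a positive limit for each $s>0$; and
\begin{equation}
\label{eq:delta}
\tau R(\tau)\asymp\Delta(\tau)\equiv\tau^{-a}+(\tau/\tau_\alpha)^b,\qquad 1\le\tau\le\tau_\alpha .
\end{equation}
The two terms cross at $\tau_\beta\asymp\sigma^{-1/2a}$.

(E3) At $\tau=s\tau_\alpha$, the response of $C$ to the coupling constants comes at leading order from the shift of the distance to the transition~\cite{goetze,berthier}. Thus $\chi(\tau)\equiv\partial C/\partial\ln\beta\simeq\gamma\tau R(\tau)/\sigma$. If the memory kernel $\xi'(C)$ is changed into $\xi'(C)+\eta P(C)$, with $P$ a polynomial and $P(0)=0$, then $\partial_\eta C=[P(q)/2\xi'(q)+o(1)]\chi$.

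\subsection{New results about the linear regime}

Let $h(t)\propto e^{zt}$, and let $V(t,s)=R(t,s)-\partial_sC(t,s)$ be the violation of the fluctuation dissipation theorem (FDT). This quantity was related to entropy production in~\cite{cdk}, and used to control the high temperature dynamics in~\cite{dgm}. Our starting point is that, to first order, it obeys an equation in which the change of $C$ does not appear. We parametrize it as
\begin{equation}
\label{eq:theta}
V(t,t-\tau)=z\,h(t)\,e^{-z\tau}\left[D(\tau)/M(\tau)-R(\tau)\theta(\tau)\right].
\end{equation}
The equation for $\theta$ involves only equilibrium functions. Put $R_z=e^{-z\tau/2}R$, $\Sigma_z=e^{-z\tau/2}\Sigma$, $\kappa=\nu+z/2$ and $\pi_z(d\nu)=\hat R(\nu+z)\rho(d\nu)$. Define
\begin{equation}
\label{eq:g}
g_z(\tau)=\int_0^\infty ds\,R_z(s)R_z(s+|\tau|)=\int\pi_z(d\nu)\,\nu e^{-\kappa|\tau|},\qquad
G_z(\tau,\tau')=g_z(\tau-\tau')-g_z(\tau+\tau'),
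\end{equation}
and the two positive functions
\begin{equation}
J_z(\tau,\tau')=\Sigma_z(\tau)G_z(\tau,\tau')\Sigma_z(\tau'),\qquad \ell_z(\tau)=2|g_z'(\tau)|\Sigma_z(\tau).
\end{equation}
With integrals over $\tau$ running from $0$ to $\infty$, and $\tilde\theta(\nu)=\int d\tau\,e^{-(\nu+z)\tau}\Sigma\theta$, let
\begin{equation}
\label{eq:forms}
\begin{gathered}
\dd_z[\theta]=\frac12\iint d\tau\,d\tau'\,J_z(\tau,\tau')\,[\theta(\tau)-\theta(\tau')]^2+\int d\tau\,\ell_z\theta^2,\\
\nn_z[\theta]=\int\pi_z(d\nu)\,[\tilde\theta(\nu)-\langle\tilde\theta\rangle]^2,\qquad
\ii_z[\theta]=\int d\tau\,e^{-z\tau}DR\,\theta,
\end{gathered}
\end{equation}
where $\langle\tilde\theta\rangle$ is the mean of $\tilde\theta$ with weight $\pi_z$.

{\bf Result 1.} {\it For every $T>T_{MCT}$ and every $z\ge0$,
\begin{equation}
\label{eq:var}
\hat K(z)=\int d\tau\,e^{-z\tau}\left[\xi(C)-\frac{D^2}{M}\right]+\max_\theta\Big\{2\,\ii_z[\theta]-\dd_z[\theta]-z\,\nn_z[\theta]\Big\}.
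\end{equation}
The maximizer is unique, and gives the FDT violation through Eq.~(\ref{eq:theta}).}

This is derived in Appendix~\ref{app:exact}, using only (E1). The first term of Eq.~(\ref{eq:var}) is $O(\tau_\alpha)$, since its integrand is bounded by a constant times $C$.

\section{Equilibration is like heat conduction}

The second term of Eq.~(\ref{eq:var}) is the variational principle of a conducting network~\cite{doyle}. Each time scale $\tau$ is a node, with excess temperature proportional to $\theta(\tau)$. Two nodes are joined by the conductance $J_z$, and each leaks to the bath through $\ell_z$. The functional $\ii_z$ injects heat, and $\nn_z$ is a heat capacity. This gives a quantitative form to the idea that effective temperatures govern heat flow between time scales~\cite{ckp,nieu}.

The resistance between two successive octaves around $\tau$ is of order
\begin{equation}
\rr(\tau)=\tau/\Delta(\tau)^3 .
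\end{equation}
It grows as $\tau^{1+3a}$ below $\tau_\beta$, and varies as $\tau^{1-3b}\tau_\alpha^{3b}$ above. If $b>1/3$, it is largest at $\tau_\beta$: the plateau insulates the structural degrees of freedom from the bath. Adding the resistances in series gives the time
\begin{equation}
\label{eq:tstar}
t_*=\begin{cases}\sigma^{-1/2a-3/2}, & b>1/3,\\ \tau_\alpha\ln(1/\sigma), & b=1/3,\\ \tau_\alpha, & b<1/3.\end{cases}
\end{equation}
Appendix~\ref{app:network} turns this estimate into upper and lower bounds, using (E2). The next two results are deduced from them in Appendix~\ref{app:slow}.

\subsection{Interrupted aging}

{\bf Result 2.} {\it As $\sigma\to0$, $t_{eq}\asymp t_*$. There is no longer time scale: $K(t)\le K(0)e^{-ct/t_*}$ for all $t$, with $c>0$ independent of $\sigma$.}

In every pure model, therefore, $t_{eq}\asymp\sigma^{-2.765}$ while $\tau_\alpha\asymp\sigma^{-1.765}$. The configuration is renewed about $1/\sigma$ times before the energy has relaxed. Equilibration after a small step is never faster than the $\alpha$-relaxation, contrary to the expectation voiced in~\cite{lefevre}. A relaxation rate of order $1/\tau_\alpha$, as assumed for liquids in~\cite{erv}, holds in these models only if $b<1/3$, that is $\lambda>\Gamma(4/3)^2/\Gamma(5/3)\approx0.883$.

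This last case does occur. The $3+9$ model with $\xi'(c)=[5(3c/2)^2+(3c/2)^8]/3$ at $T_{MCT}$ has a generic transition, with $q=2/3$ and $\lambda=11/12$.

When the two times separate, the whole relaxation function can be found.

{\bf Result 3.} {\it Let $b\ge1/3$ and $\tau_E=\hat K(0)/A\asymp t_*$, with $A$ given below. For every $s>0$, as $\sigma\to0$,
\begin{equation}
\label{eq:debye}
K(s\tau_E)\to Ae^{-s},\qquad A=\frac{\xi(q)^2}{\xi(q)-q^2/2}.
\end{equation}}

The frequency dependent specific heat thus has a Debye peak of strength $A$, far below the $\alpha$-peak of the spin susceptibility. This holds even when the $\alpha$-relaxation is stretched. In the pure model, $q=(p-2)/(p-1)$ and $A=2(p-2)/p$.

\subsection{Mapping aging onto equilibrium}

We now come to two-time quantities. We keep $h\propto e^{zt}$, with $z\tau_E>0$ fixed as $\sigma\to0$. This amounts to the Laplace transform of the response to a step. Define a fictive inverse temperature $\beta(1+h_f)$ by
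\begin{equation}
\label{eq:tool}
\tau_E\,\dot h_f=h-h_f .
\end{equation}

{\bf Result 4.} {\it Let $b\ge1/3$. To leading order in $\sigma$, the energy and the FDT ratio $X=T/T_{eff}$ are
\begin{equation}
\label{eq:eX}
\delta e=-\xi(1)h+A(h-h_f),\qquad X-1=-\frac{A}{\xi(q)}(h-h_f).
\end{equation}
This value of $X$ is common to the whole decay below the plateau: $V=(X-1)R\,\one_{\tau>\tau_\beta}$, up to a term whose absolute integral over $\tau\lesssim\tau_\alpha$ is $o(h)$. For $\tau$ of order $\tau_\alpha$,
\begin{equation}
\label{eq:map}
\delta C(t,t-\tau)=\big[x\,h+(1-x)h_f\big]\,\chi(\tau),\qquad x=\frac{(2-q)\xi(q)-q^2}{2\xi(q)-q^2}.
\end{equation}}

The derivation is in Appendix~\ref{app:map}, and is the only place where (E3) is used. Equations~(\ref{eq:tool}) and (\ref{eq:map}) are the linearized Tool-Narayanaswamy model, and $x$ is its nonlinearity parameter~\cite{moyn}. The Cauchy-Schwarz inequality $(q\xi')^2\le\xi\,(q\xi'+q^2\xi'')$, with Eq.~(\ref{eq:q}), gives $\xi(q)\ge q^2/(2-q)$. Hence $A>0$ and $0\le x<1$, with $x=0$ exactly for pure models. In a mixed model, a fraction $x$ of the change of $\ln\tau_\alpha$ takes place before the slow mode has moved.

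To compare with~\cite{lefevre}, recall that the threshold solution~\cite{cuku} has energy $e_{th}=-B[\xi(1)-(1-X_{th})\xi(q)]$, where
\begin{equation}
B^2\xi''(q)(1-q)^2=1,\qquad \frac1{1-q}=1+B^2\xi'(q)(1-q+X_{th}q).
\end{equation}
At $T_{MCT}$, where $X_{th}=1$, the first equation makes the second one stationary in $q$. So $\delta X_{th}=-2h/q$ and $\delta e_{th}=-\xi(1)h+2\xi(q)h/q$. Since $1-x=qA/2\xi(q)$, the distance $\epsilon=e-e_{th}$ changes by
\begin{equation}
\delta\epsilon=-\frac{2\xi(q)}{q}\big[x\,h+(1-x)h_f\big].
\end{equation}
The bracket is the same as in Eq.~(\ref{eq:map}). {\it The aging correlator is the equilibrium correlator at the current value of $\epsilon$, in pure and in mixed models, and $\epsilon$ evolves according to Eq.~(\ref{eq:tool}).} In particular, the susceptibility $\chi_w=\partial C/\partial\epsilon$ introduced in~\cite{lefevre} equals its equilibrium value.

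The formula for $\delta e_{th}$ also provides a check. In the pure model, the difference of specific heat between the liquid and the threshold states is $2\xi(q)/q=2(p-2)/p$. This is the amplitude $A$, which we obtained from the dynamics alone.

\section{Conclusion}

The return to equilibrium of a mean field glass former is a problem of heat conduction across time scales, which can be solved exactly in the linear regime. For $b\ge1/3$ the plateau is a bottleneck, and a time longer than $\tau_\alpha$ appears. This explains why aging looks like equilibrium: the structural degrees of freedom have ample time to equilibrate among themselves before they exchange heat with the bath. For $b<1/3$ there is no such separation of times.

Our results are limited to $T>T_{MCT}$ and to first order in the temperature change. We have not treated deep quenches, nor the glass phase, where the proposal of~\cite{lefevre} also applies. The predictions can be tested by integrating Eqs.~(\ref{eq:dmft}) after a step much smaller than $\sigma$. An equilibration time growing faster than $\tau_\alpha$ has been reported in simulations of hard spheres~\cite{perez}, but we do not know whether it has the same origin.

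\appendix

\section{The exact solution}
\label{app:exact}

{\it A closed equation.} For a kernel $Z$, let $Z_+$ be its part $t>s$. Integration by parts gives $Z_+\partial=Z(t,t)-(\partial_sZ)_+$. For $t>s$, define
\begin{equation}
\label{eq:W}
W=\Sigma-\partial_sD=B(t)B(s)\xi''(C)V-B(t)\dot B(s)\xi'(C).
\end{equation}
Let $\Gamma=1+D_+$, $n(t)=1+D(t,t)-m(t)$ and $U=W+n$. Then
\begin{equation}
\label{eq:RR}
R=1-C_+\partial+V,\qquad R^{-1}=1+\Gamma\partial-U .
\end{equation}
Since $\partial^T=-\partial$, one has $2+D=\Gamma(1+\Gamma\partial)^T+(1+\Gamma\partial)\Gamma^T$. Substituting $1+\Gamma\partial=R^{-1}+U$ in the equation for $C$,
\begin{equation}
C=R\Gamma+(R\Gamma)^T+Y,\qquad Y=R(\Gamma U^T+U\Gamma^T)R^T .
\end{equation}
The kernel $R\Gamma$ is causal and tends to $1$ on the diagonal. The spherical constraint therefore reads $Y(t,t)=0$. The second of Eqs.~(\ref{eq:RR}) gives $R=1-R\Gamma\partial+RU$, and comparison with the first gives $V=RU+(Y\partial)_+$. So far no approximation has been made.

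As $U=O(h)$, all other factors can be taken at equilibrium. There $R\Gamma=C_+$ and $C_+^T\partial=R^T-1$, so that
\begin{equation}
\label{eq:closed}
V=\big(RUR^T+C_+U^TR^T\partial\big)_+,\qquad (C_+U^TR^T)(t,t)=0 .
\end{equation}

{\it Exponential forcing.} Write $V(t,t-\tau)=h(t)v(\tau)$ and $U(t,t-\tau)=h(t)u(\tau)$, with $u=w+n\delta$ and $n$ now a number. For $\tau=t-s\ge0$, (E1) gives
\begin{equation}
\begin{split}
(RUR^T)(t,s)&=h(t)\int d\tau'\,e^{-z(\tau-\tau')/2}g_z(\tau-\tau')\,u(\tau'),\\
(C_+U^TR^T)(t,s)&=h(s)\int\pi_z(d\nu)\,e^{-\nu\tau}\,\hat u(\nu).
\end{split}
\end{equation}
Multiplication by $\partial$ on the right acts as $-\partial_s$. It inserts a factor $-(\nu+z)$ in the second line, of which the part $-\nu$ turns $g_z$ into $G_z$. Since $G_z(\tau,0)=0$, Eqs.~(\ref{eq:closed}) become
\begin{equation}
\begin{gathered}
e^{z\tau/2}v(\tau)=\int d\tau'\,G_z(\tau,\tau')e^{z\tau'/2}w(\tau')-z\int\pi_z(d\nu)\,e^{-\kappa\tau}[\hat w(\nu)+n],\\
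\int\pi_z(d\nu)\,[\hat w(\nu)+n]=0 .
\end{gathered}
\end{equation}
Equation~(\ref{eq:W}) gives $w=Mv-ze^{-z\tau}D$. With Eq.~(\ref{eq:theta}), this means
\begin{equation}
\label{eq:wn}
w=-ze^{-z\tau}\Sigma\theta,\qquad \hat w=-z\tilde\theta,\qquad n=z\langle\tilde\theta\rangle ,
\end{equation}
and we arrive at
\begin{equation}
\label{eq:EL}
R_z\theta-G_z(\Sigma_z\theta)+z\int\pi_z(d\nu)\,e^{-\kappa\tau}[\tilde\theta-\langle\tilde\theta\rangle]=e^{-z\tau/2}D/M .
\end{equation}

{\it Positivity.} For $y=z/2+i\omega$, Eq.~(\ref{eq:mct}) gives
\begin{equation}
\hat R(y)-\hat R(\bar y)=|\hat R(y)|^2\,[\hat\Sigma(y)-\hat\Sigma(\bar y)-2i\omega].
\end{equation}
Here $|\hat R(y)|^2$ is the Fourier transform of $g_z$, and the two differences are the transforms of the odd extensions of $R_z$ and $\Sigma_z$. For $\tau>0$, therefore, $R_z=G_z\Sigma_z+2|g_z'|$. It follows that
\begin{equation}
\label{eq:gs}
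\int d\tau\,\Sigma_z\theta\,[R_z\theta-G_z(\Sigma_z\theta)]=\dd_z[\theta].
\end{equation}
Thus Eq.~(\ref{eq:EL}), multiplied by $\Sigma_z$, is the stationarity condition of Eq.~(\ref{eq:var}).

In the variable $\sqrt M R_z\theta\in L^2(0,\infty)$, the form $\dd_z+z\nn_z$ is the identity plus a Hilbert-Schmidt operator, because $M$ is integrable and $G_z$ is bounded. For $z\ge0$ it is strictly positive, since $\ell_z>0$. It is therefore invertible, and the maximizer exists and is unique. The operator is analytic in $z$ for $z>-\nu_0$.

{\it The energy.} Inserting $R=\partial_sC+V$ and integrating by parts,
\begin{equation}
e(t)=-B(t)\xi(1)+\int^tds\,\big[\dot B(s)\xi(C)-B(s)\xi'(C)V\big].
\end{equation}
Linear response gives $\delta e=-h[K(0)-z\hat K(z)]$. Hence $z\hat K=z\int e^{-z\tau}\xi(C)-\int Dv$, and by Eq.~(\ref{eq:theta}), $\hat K=\int e^{-z\tau}[\xi(C)-D^2/M]+\ii_z[\theta]$. At the maximizer, $\ii_z=\dd_z+z\nn_z$ is the value of the maximum. This is Eq.~(\ref{eq:var}).

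\section{Bounds on the network}
\label{app:network}

Let $\tau_j=2^{-j}\tau_\alpha$ and $I_j=[\tau_{j+1},\tau_j]$, down to a last block contained in $[1,4]$. We choose $\tau_\beta$ among the $\tau_j$. Let $\theta_0$ be the average of $\theta$ over $I_0$, let $\one_L$ be the indicator of $\tau>L$, and let
\begin{equation}
\|\theta\|=\int d\tau\,e^{-z\tau}\Sigma|\theta|,\qquad \cc_z=\inf\{\dd_z[\theta]:\theta_0=1\}.
\end{equation}
Put $t_1=\tau_\alpha$ if $b<1$, and $t_1=\tau_\alpha\ln^2\sigma$ if $b=1$. We show that, for $|z|\le\nu_0/2$ and all $\theta$,
\begin{equation}
\label{eq:lemma}
\theta_0^2\lesssim t_*\dd_z[\theta],\qquad \|\theta-\theta_0\one_{\tau_\beta}\|^2\lesssim t_1\dd_z[\theta],\qquad \cc_0\lesssim1/t_* .
\end{equation}

{\it Step 1: the slope of $R$.} First, $\nu_0\asymp1/\tau_\alpha$. Indeed $\nu_0\tau_\alpha\le1$, as $C\le e^{-\nu_0\tau}$. Conversely, $D\le\xi'(1)C^2$, so $\hat D$ is analytic for ${\rm Re}\,y>-2\nu_0$. The singularity of $\hat R$ at $-\nu_0$ must then be a zero of Eq.~(\ref{eq:mct}), which gives $1/\nu_0=1+\hat D(-\nu_0)\le1+\xi'(1)\tau_\alpha$. Consequently
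\begin{equation}
\label{eq:slope1}
|R'(\tau)|\ge\nu_0R(\tau)\gtrsim R(\tau)/\tau_\alpha\qquad\text{for all }\tau .
\end{equation}
By Eq.~(\ref{eq:delta}), there is a fixed $L$ with $R(L\tau)\le R(\tau)/2$. This holds for $1\le\tau\le\tau_\alpha/L$ if $b<1$, and for $1\le\tau\le\sigma^{-1/2a}/L$ if $b=1$. In the latter case we take $\tau_\beta$ within this range. Convexity of $R$, together with Eq.~(\ref{eq:slope1}), gives
\begin{equation}
\label{eq:slope2}
|R'(\tau)|\gtrsim R(\tau)/\tau\qquad\text{on }[1,\tau_\alpha]\text{ if }b<1,\text{ and on }[1,\tau_\beta]\text{ if }b=1 .
\end{equation}

{\it Step 2: the conductances.} For $\tau>\tau'$,
\begin{equation}
\label{eq:Gint}
G_z(\tau,\tau')=\int_{\tau-\tau'}^{\tau+\tau'}ds\,|g_z'(s)|,\qquad |g_z'(s)|=\int\pi_z(d\nu)\,\nu\kappa\,e^{-\kappa s}.
\end{equation}
Convexity gives $G_z\ge2\tau'|g_z'(\tau)|$. We have $\kappa\ge3\nu/4$, and $\hat R(\nu+z)\ge1/(m+2\nu)$ by Eq.~(\ref{eq:mct}). The mean of $\nu$ with weight $\nu^2e^{-\nu\tau}\rho(d\nu)$ is at most its value at $\tau=0$, which is $m+\xi''(1)/m$. Jensen's inequality then gives $|g_z'|\gtrsim e^{-z\tau/2}|R'|$. Hence, for $\tau'\le\min(\tau,\tau_\alpha)$,
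\begin{equation}
\label{eq:Jlow}
\ell_z(\tau)\gtrsim e^{-z\tau}\Sigma(\tau)|R'(\tau)|,\qquad
J_z(\tau,\tau')\gtrsim\tau'\Sigma(\tau')\,e^{-z\tau}\Sigma(\tau)|R'(\tau)| .
\end{equation}
Note that $\Sigma\asymp R$ and $e^{-z\tau}\asymp1$ on $[0,\tau_\alpha]$.

{\it Step 3: resistances in series.} Let $d(i,j)^2$ be the average of $[\theta(\tau)-\theta(\tau')]^2$ over $I_i\times I_j$. It obeys the triangle inequality, and the root mean square (rms) of $\theta-\theta_0$ on $I_j$ is at most $d(0,j)$. Write $\rr_j=\rr(\tau_j)$. Then $\rr_j\asymp\tau_j^{1+3a}$ for $\tau_j\le\tau_\beta$, $\rr_j\asymp2^{(3b-1)j}\tau_\alpha$ for $\tau_j\ge\tau_\beta$, and $\sum_j\rr_j\asymp t_*$.

Where Eq.~(\ref{eq:slope2}) holds, Eq.~(\ref{eq:Jlow}) gives $J_z\gtrsim R(\tau_j)^3$ on $I_j\times I_{j+1}$. Therefore $d(j,j+1)^2\lesssim\rr_j\dd^{(j)}$, where $\dd^{(j)}$ is the contribution of this rectangle to $\dd_z$. Moreover $\ell_z\gtrsim1$ on $[0,4]$, so $\int_0^4\theta^2\lesssim\dd_z$. Summing along the chain with the Cauchy-Schwarz inequality,
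\begin{align}
{\rm rms}_{I_j}(\theta)^2&\lesssim\tau_j^{1+3a}\,\dd_z, &&\tau_j\le\tau_\beta,\label{eq:low}\\
{\rm rms}_{I_j}(\theta-\theta_0)^2&\lesssim\dd_z\sum_{i\le j}\rr_i, &&\tau_j\ge\tau_\beta .\label{eq:high}
\end{align}
For $b=1$ the chain is not available above $\tau_\beta$, and we use the direct link instead. Equations~(\ref{eq:slope1}) and (\ref{eq:Jlow}) give $J_z\gtrsim\tau_j/\tau_\alpha^4$ on $I_0\times I_j$. So $d(0,j)^2\lesssim(\tau_\alpha^3/\tau_j^2)\dd_z\asymp\rr_j\dd_z$, and Eq.~(\ref{eq:high}) holds again. Applying both bounds to the block $\tau_j=\tau_\beta$ gives the first of Eqs.~(\ref{eq:lemma}).

{\it Step 4: the norm.} The block $I_j$ has weight $\int_{I_j}\Sigma\asymp\Delta(\tau_j)$. By Eq.~(\ref{eq:low}), the times below $\tau_\beta$ contribute at most $O((\tau_\beta^{1+a}\dd_z)^{1/2})$ to $\|\theta-\theta_0\one_{\tau_\beta}\|$, and $\tau_\beta^{1+a}\lesssim\tau_\alpha$.

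By Eq.~(\ref{eq:high}), the times between $\tau_\beta$ and $\tau_\alpha$ contribute at most a constant times
\begin{equation}
(\tau_\alpha\dd_z)^{1/2}\sum_{j:\,\tau_j>\tau_\beta}2^{-bj}\Big(\sum_{i\le j}2^{(3b-1)i}\Big)^{1/2}.
\end{equation}
The sum is bounded for $b<1$, and is $O(|\ln\sigma|)$ for $b=1$.

For $\tau>\tau_\alpha$, we integrate Eq.~(\ref{eq:Jlow}) over $\tau'\in I_0$ and use Eq.~(\ref{eq:slope1}). This gives $\int_{\tau_\alpha}^\infty e^{-z\tau}\Sigma R\,(\theta-\theta_0)^2\lesssim\dd_z$. Since $\int e^{-z\tau}M\lesssim\tau_\alpha$, the Cauchy-Schwarz inequality bounds this last contribution by $O((\tau_\alpha\dd_z)^{1/2})$. The second of Eqs.~(\ref{eq:lemma}) follows.

{\it Step 5: test functions.} For $2\le L'\le L\le\tau_\alpha/2$, the bilinear form associated with $\dd_0$ obeys
\begin{equation}
\label{eq:cut}
\dd_0(\one_{L'},\one_L)=\int_0^{L'}\!d\tau'\int_L^\infty\!d\tau\,J_0+\int_L^\infty\!d\tau\,\ell_0\lesssim L'\Delta(L')R(L)^2 .
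\end{equation}
To see this, use $\hat R\le1$, which gives $g_0\le R$ and $|g_0'|\le|R'|$.
\begin{itemize}
\item Where $\tau'\le\tau/2$, $G_0\le2\tau'|R'(\tau/2)|$. The contribution is of order at most $R(L/2)^2\int_0^{L'}\tau'R\lesssim R(L)^2L'\Delta(L')$.
\item Where $\tau'>\tau/2$, the four times are all of order $L$, and $G_0\le R(\tau-\tau')$. The contribution is of order at most $R(L)^2\int_0^{2L}sR(s)\,ds$, which obeys the same bound.
\item The leak is of order at most $\int_L^\infty R|R'|=R(L)^2/2$, and $L'\Delta(L')\ge1$.
\end{itemize}
In particular $\dd_0[\one_L]\lesssim1/\rr(L)$. For $b>1/3$ we take $\theta=\one_{\tau_\beta}$, and for $b<1/3$ we take $\theta=\one_{\tau_\alpha/2}$. For $b=1/3$ we average $\one_{\tau_j}$ over the $k\asymp|\ln\sigma|$ values $\tau_\beta\le\tau_j\le\tau_\alpha/2$. Equation~(\ref{eq:cut}) bounds the term $(i,j)$ by a constant times $2^{-4|i-j|/3}/\tau_\alpha$, so $\dd_0\lesssim1/k\tau_\alpha$. In each case $\theta_0=1$ and $\dd_0\lesssim1/t_*$, which is the last of Eqs.~(\ref{eq:lemma}).

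\section{The slow mode}
\label{app:slow}

{\it Derivation of Result 2.} Since $D\le M$ and $\int\pi_z\le1$, both $|\ii_z|$ and $\nn_z^{1/2}$ are at most $\|\theta\|$. Equations~(\ref{eq:lemma}) give $\|\theta\|^2\lesssim t_*\dd_z$. Inserting this in Eq.~(\ref{eq:var}) gives $\hat K(0)\lesssim t_*$.

For $b\ge1/3$, the test functions of Step 5 have $\ii_0\gtrsim1$, so the maximum is at least $\ii_0^2/\dd_0\gtrsim t_*$. It dominates the first term of Eq.~(\ref{eq:var}), as $t_*\gg\tau_\alpha$. For $b<1/3$, the choice $\theta=D/\Sigma$ and Eq.~(\ref{eq:gs}) give $\hat K(0)\ge\int\xi(C)+\int DG_0D\gtrsim\tau_\alpha$. Thus $t_{eq}\asymp t_*$.

If $c$ is small enough and $-c/t_*<z<0$, then $\dd_z+z\nn_z\ge\dd_z/2$. The operator of Appendix~\ref{app:exact} remains invertible, so $\hat K$ continues analytically along this interval. As $K$ is a positive superposition of exponentials, it contains no rate below $c/t_*$.

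{\it The heat capacity.} From now on $b\ge1/3$ and $0\le z\lesssim1/t_*$, so that $z\tau_\alpha\to0$. We evaluate the functionals on $\one_{\tau_\beta}$. First, $\ii_z[\one_{\tau_\beta}]\to\xi(q)$.

By (E2), up to a vanishing weight, $\rho$ splits into slow rates $\nu\ll1/\tau_\beta$, of weight $q$, and fast rates $\nu\gg1/\tau_\beta$. Since $z\ll\nu_0$, the shift by $z$ is negligible. On the fast rates $\tilde\theta\to0$. On the slow ones, by Eqs.~(\ref{eq:mct}) and (\ref{eq:q}),
\begin{equation}
\label{eq:tslow}
\tilde\theta(\nu)=\hat\Sigma(\nu)-\xi'(1)+\xi'(q)+o(1)=\frac1{1-q}-\frac1{\hat R(\nu)}+o(1).
\end{equation}
Writing $\hat R(\nu)=\int\rho(d\nu')\,\nu'/(\nu+\nu')$ and symmetrizing, we find $\int\pi_0=1/2$ and $\int_{slow}\pi_0\to q(1-q)+q^2/2$. Also $\int\rho\,\tilde\theta\simeq\int_{\tau_\beta}^\infty C\Sigma\to q\xi'(q)-\xi(q)$. Equation~(\ref{eq:tslow}) then gives
\begin{equation}
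\int\pi_0\,\tilde\theta\to\frac{q-q^2/2}{1-q}-q=\frac{q^2}{2(1-q)},\qquad
\int\pi_0\,\tilde\theta^2\to\frac{q^2}{2(1-q)^2}-\frac{q^2}{1-q}+\xi(q).
\end{equation}
Therefore
\begin{equation}
\label{eq:N}
\langle\tilde\theta\rangle\to q\xi'(q),\qquad \nn_z[\one_{\tau_\beta}]\to\nn\equiv\xi(q)-q^2/2 .
\end{equation}

{\it Derivation of Result 3.} Since $t_1\ll t_*$, Eqs.~(\ref{eq:lemma}) imply, uniformly in $\theta$,
\begin{equation}
\ii_z[\theta]=\xi(q)\theta_0+o\big((t_*\dd_z)^{1/2}\big),\qquad \nn_z[\theta]=\nn\theta_0^2+o(t_*\dd_z).
\end{equation}
Maximizing first at fixed $\theta_0$, and then over $\theta_0$,
\begin{equation}
\hat K(z)=[1+o(1)]\,\frac{\xi(q)^2}{\cc_z+z\nn}.
\end{equation}
In particular $\tau_E\simeq\nn/\cc_0$, the heat capacity divided by the conductance.

For $z\ge0$ one has $\pi_z\le\pi_0$, and Eq.~(\ref{eq:Gint}) gives $\dd_z\le(1+z/2\nu_0)\dd_0$. Hence $0\le\cc_z\le[1+o(1)]\cc_0$. For fixed $s$, the function $F(s)=\hat K(0)/\hat K(s/\tau_E)$ thus obeys $s-o(1)\le F(s)\le1+s+o(1)$.

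Moreover $F$ is concave, because $2\hat K'^2\le\hat K\hat K''$ for a positive superposition of exponentials. As $F(0)=1$, we have $F(s)\ge1+s[F(s')-1]/s'$ for $s'>s$. Letting $\sigma\to0$ and then $s'\to\infty$ gives $F(s)\to1+s$, that is
\begin{equation}
\label{eq:Khat}
\hat K(s/\tau_E)/\tau_E\to A/(1+s).
\end{equation}
The continuity theorem for Laplace transforms and the monotonicity of $K$ give Eq.~(\ref{eq:debye}).

\section{The correlator}
\label{app:map}

Here all first order quantities are divided by $h(t)$, so that $h-h_f$ becomes $z\tau_E/(1+z\tau_E)$. Equation~(\ref{eq:Khat}) gives the energy in Eq.~(\ref{eq:eX}).

At the maximizer, $\dd_z\le\ii_z=\hat K+O(\tau_\alpha)\lesssim t_*$. Equations~(\ref{eq:lemma}) then give $\|\theta-\theta_0\one_{\tau_\beta}\|=o(t_*)$ and $\theta_0\simeq\hat K(z)/\xi(q)$. Put $\delta X=-z\hat K(z)/\xi(q)$. By Eqs.~(\ref{eq:theta}), (\ref{eq:wn}) and (\ref{eq:N}), for any fixed $s$,
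\begin{equation}
\label{eq:vwn}
v=\delta X\,R\,\one_{\tau_\beta}+o(1),\qquad w=\delta X\,\Sigma\,\one_{\tau_\beta}+o(1),\qquad n=-q\xi'(q)\,\delta X+o(1),
\end{equation}
where the first two errors are in $L^1(0,s\tau_\alpha)$. This is the statement on $X$.

Now let $\bar C(t,s)=C(t,s)-\int_s^tV(t,s')ds'$ and $\bar D(t,s)=D(t,s)-\int_s^tW(t,s')ds'$. Equations~(\ref{eq:RR}) become $R=1-\bar C_+\partial$ and $R^{-1}=1-n+(1+\bar D_+)\partial$. To first order, $\delta\bar C_+=R(\delta\bar D_+-n\partial^{-1})R$. For $\delta\bar C(t,t-\tau)=h(t)\bar c(\tau)$, this reads
\begin{equation}
\label{eq:volterra}
\bar c=(e^{-z\tau}R)*R*(M\bar c+S),\qquad
S(\tau)=-n+(1+e^{-z\tau})D+M\int_0^\tau v-\int_0^\tau w ,
\end{equation}
where $*$ is the convolution on $[0,\tau]$.

Write the solution as $\bar c=\kk_zS$. All terms of the Neumann series for $\kk_z$ have positive kernels, and in each of them the factors $e^{-z\tau}$ multiply to a number between $e^{-z\tau}$ and $1$. Hence $|\kk_zS-\kk_0S|\le z\tau\,\kk_0|S|$ at time $\tau$.

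Linearizing Eq.~(\ref{eq:mct}) shows that $\kk_0[P(C)]$ is the derivative $\partial_\eta C$ of (E3), and that $\chi=\kk_0[2D]$. On $[0,s\tau_\alpha]$, $C$ stays away from zero, and polynomials vanishing at the origin are dense among continuous functions on the range of $C$. Since $\kk_0$ is positive, (E3) extends to every continuous $P$, and $\kk_0[1]\lesssim\chi$.

By Eq.~(\ref{eq:vwn}), $S=P(C)+o(1)$ uniformly on $[0,s\tau_\alpha]$, with the continuous function
\begin{equation}
P(c)=q\xi'(q)\,\delta X+2\xi'(c)+\delta X\big[\xi''(c)(q-c)-\xi'(q)+\xi'(c)\big]\one_{c<q}.
\end{equation}
As $P(q)=\xi'(q)(2+q\,\delta X)$, we obtain $\bar c=[1+q\,\delta X/2+o(1)]\chi$ at $\tau=s\tau_\alpha$. The difference between $\delta C$ and $\bar c$ is $\int_0^\tau v=O(1)$, which is negligible compared with $\chi\asymp1/\sigma$. Finally $q\,\delta X/2=-(1-x)z\tau_E/(1+z\tau_E)+o(1)$, which gives Eq.~(\ref{eq:map}).

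\end{document}
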